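\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Uniform resurgence of the incomplete gamma function]{Uniform resurgence formulas and error bounds\\ for the incomplete gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes found exact remainders for the large-$a$ expansions of $\Gamma(a,\lambda a)$ in the separate cases $\lambda>1$, $\lambda=1$ and $\lambda<0$. We give exact remainders for every complex $\lambda\neq0$, both for these expansions and for Temme's expansion, which is uniform through $\lambda=1$. For the latter we prove an explicit error bound of all orders in the region $|\arg a|\le\frac\pi2$, $|\arg\lambda|\le\pi$. Its exponential rate is optimal, and neither sector can be enlarged. For $\lambda\ge1$ we determine the signs of all of Temme's coefficients and bound the error by the first two omitted terms.
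\end{abstract}
\maketitle

\section{Introduction and main results}

Let $z=\lambda a$, with $\arg z=\arg\lambda+\arg a$. For fixed $\lambda>1$, the function $z^{-a}e^z\Gamma(a,z)$ has an asymptotic expansion as $a\to\infty$ in $|\arg a|\le\frac{3\pi}2-\delta$, whose partial sums are
\begin{equation}\label{outer}
\Sigma_N(a,\lambda)=\sum_{n=0}^{N-1}\frac{(-a)^nb_n(\lambda)}{(z-a)^{2n+1}},\qquad b_0=1,\quad b_{n+1}=\lambda(1-\lambda)b_n'+(2n+1)\lambda b_n.
\end{equation}
For $0<\lambda<1$ and $|\arg a|\le\frac\pi2-\delta$, the same series represents $-z^{-a}e^z\gamma(a,z)$. These expansions go back to Tricomi and Mahler, respectively \cite[\S8.11(iii)]{NIST}. Both break down as $\lambda\to1$.

The transition is described by the expansion of Temme \cite{Temme}, \cite[\S8.12]{NIST}. Put
\[
\xi=\tfrac12\eta^2=\lambda-1-\log\lambda,\qquad \eta\sim\lambda-1\ \text{ as }\lambda\to1,
\]
and define $R_N(a,\lambda)$ by
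\begin{equation}\label{temme}
Q(a,z)=\frac{\Gamma(a,z)}{\Gamma(a)}=\frac12\erfc\Big(\eta\sqrt{a/2}\Big)+\frac{e^{-a\xi}}{\sqrt{2\pi a}}\left(\sum_{n=0}^{N-1}\frac{c_n(\eta)}{a^n}+R_N(a,\lambda)\right).
\end{equation}
The coefficients are analytic functions of $\log\lambda$ for $|\arg\lambda|<2\pi$. They are determined by the property that $R_N=\mathcal O(a^{-N})$ as $a\to+\infty$ with $\lambda>1$ fixed. The first two are
\begin{equation}\label{c01}
c_0(\eta)=\frac1{\lambda-1}-\frac1\eta,\qquad c_1(\eta)=\frac1{\eta^3}-\frac1{(\lambda-1)^3}-\frac1{(\lambda-1)^2}-\frac1{12(\lambda-1)},
\end{equation}
with $c_0(0)=-\frac13$ and $c_1(0)=-\frac1{540}$.

Nemes \cite[Theorems 1.1 and 1.2]{N1} expressed the remainder of \eqref{outer} for $\lambda>1$, and that of the expansion of $\Gamma(z,z)$, as integrals involving
\[
\Gamma^\ast(s)=\frac{\Gamma(s)}{\sqrt{2\pi}\,s^{s-\frac12}e^{-s}}.
\]
From them he deduced error bounds in terms of the first omitted terms. He treated negative $\lambda$ in \cite{N2}. Error bounds for negative $a$ and complex $\lambda$ are due to Dunster \cite{Dunster}, and expansions with $\mathcal O$-terms for positive $a$ and all complex $\lambda$ to Buckholtz and O'Sullivan (see \cite{OS}).

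For the uniform expansion \eqref{temme}, error bounds were given by Temme \cite{Temme} for real variables and by Paris \cite{Paris} for complex variables. They require numerically computed bounds for the coefficients. The late coefficients were studied by Dunster, Paris and Cang \cite{DPC} and by Olde Daalhuis \cite{OD}, who used the Borel transform and also obtained an exponentially improved expansion. Related results for $\lambda-1=\mathcal O(|a|^{-1/2})$ are in \cite{NOD,N3}. For the content of \cite{DPC,OD,Paris} we rely on their abstracts and on the accounts in \cite{NOD,N3}.

Our purpose is to remove the restriction on $\lambda$ from the two resurgence theorems of \cite{N1}, and to obtain error bounds that are explicit at every order and uniform in $\lambda$.

The curve $\Re\xi=0$, that is, $|\lambda e^{1-\lambda}|=1$, divides the punctured $\lambda$-plane into the domains
\[
\mathscr D_1=\{\Re\xi>0,\ \Re\lambda>1\},\qquad \mathscr D_2=\{\Re\xi<0\},\qquad \mathscr D_3=\{\Re\xi>0,\ \Re\lambda<1\}.
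\]
Throughout, we write $\theta=\arg a$, $\omega_k=\xi+2\pi ik$ and
\[
p(t)=\frac{(\lambda t)^te^{-\lambda t}}{\Gamma(t+1)}=\frac{e^{-t\xi}}{\sqrt{2\pi t}\,\Gamma^\ast(t)},\qquad p(0)=1.
\]
The first theorem gives the remainder of \eqref{outer} for every $\lambda\ne0,1$.

\begin{theorem}\label{thm1}
{\rm(i)} If $\lambda\in\mathscr D_1$, $|\arg\lambda|<\frac\pi2$, $|\theta|<\pi$ and $N\ge0$, then
\begin{equation}\label{r1}
z^{-a}e^z\Gamma(a,z)=\Sigma_N(a,\lambda)+\frac{(-1)^N}{a^N}\int_0^{+\infty}\frac{t^Np(t)}{a+t}\,dt.
\end{equation}

{\rm(ii)} Let $\Re\xi\le0$, $\lambda\ne1$ and $-2\pi<\arg\lambda<0$, and put $\varphi_k=-\arg(-\omega_k)\in[-\frac\pi2,\frac\pi2]$ for $k=-1,0$. If $\max_k\varphi_k<\theta<2\pi+\min_k\varphi_k$ and $N\ge1$, then
\begin{equation}\label{r2}
z^{-a}e^z\Gamma(a,z)=\Sigma_N(a,\lambda)+\frac{i}{\sqrt{2\pi}\,a^N}\sum_{k=-1}^0(-1)^k\int_0^{\infty e^{i\varphi_k}}\frac{u^{N-\frac12}e^{u\omega_k}\Gamma^\ast(u)}{a-u}\,du.
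\end{equation}

{\rm(iii)} If $\lambda\in\mathscr D_3$, $a\ne0,-1,-2,\ldots$ and $N\ge0$, then, with $0^0=1$,
\begin{equation}\label{r3}
-z^{-a}e^z\gamma(a,z)=\Sigma_N(a,\lambda)-\frac{(-1)^N}{a^N}\sum_{k=0}^\infty\frac{k^Np(k)}{a+k}.
\end{equation}
\end{theorem}

For real $\lambda$, part (i) is \cite[Theorem 1.1]{N1} and part (ii) is contained in \cite[Theorem 1.1]{N2}. We obtain both parts from the former by analytic continuation. Part (iii) includes the interval $0<\lambda<1$, which neither paper covers. It gives a first-omitted-term bound for Mahler's expansion and shows that this expansion holds for $|\theta|\le\pi-\delta$ (Subsection \ref{ssM}).

For the uniform expansion, put
\[
V(a,\lambda)=\sqrt{2\pi a}\,e^{a\xi}Q(a,\lambda a),\qquad E(a,\eta)=\sqrt{\frac{\pi a}2}\,e^{a\eta^2/2}\erfc\Big(\eta\sqrt{a/2}\Big),
\]
so that the expression in the large brackets in \eqref{temme} is $V-E$. In the next theorem, $Q$ itself reappears in the remainder.

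\begin{theorem}\label{thm2}
For imaginary $s$, let $J(s,\lambda)=V(s,\lambda)/(e^{2\pi|s|}-1)$. If $|\arg\lambda|\le\pi$, $|\theta|<\frac\pi2$ and $n,N\ge1$, then
\begin{equation}\label{res}
c_n(\eta)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}s^{n-1}J(s,\lambda)\,ds,\qquad
R_N(a,\lambda)=-\frac1{2\pi i\,a^N}\int_{-i\infty}^{i\infty}\frac{s^{N-1}J(s,\lambda)}{1-s/a}\,ds.
\end{equation}
For $\lambda>0$ we also have
\begin{equation}\label{res2}
\Gamma(a,z)=\frac{z^ae^{-z}}a\left(\Gamma^\ast(a)E(a,\eta)+c_0(\eta)+\sum_{n=1}^{N-1}\frac{\widetilde c_n(\eta)}{a^n}+\widetilde R_N(a,\lambda)\right),
\end{equation}
where $\widetilde c_n$ and $\widetilde R_N$ are given by \eqref{res} with $e^{-2\pi|s|}\Gamma^\ast(s)E(s,\eta)$ in place of $J(s,\lambda)$.
\end{theorem}

At $\lambda=1$ we have $E(s,0)=\sqrt{\pi s/2}$. Inserting Boyd's representation \cite{Boyd} of $\Gamma^\ast(a)$ then turns \eqref{res2} into \cite[Theorem 1.2]{N1}, in the form used in \cite[\S5.2]{N1}. Theorem \ref{thm2} is a Cauchy-integral counterpart of the analysis in \cite{DPC,OD}, and the resurgence of the $c_n$ was discovered in those papers. The principal new results are the two theorems that we derive from it.

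For $0\le\arg\lambda\le\pi$, define
\[
\rho(\lambda)=\rho(\overline\lambda)=\min\Big(2\pi,\ \min_{v\ge0}|\omega_1+v|\Big).
\]
Since $\Im\omega_1=\Im\lambda-\arg\lambda+2\pi$, we have $\pi\le\rho(\lambda)\le2\pi$. Moreover $\rho(\lambda)=2\pi$ if $\lambda>0$ or $\Re\lambda\ge1$.

\begin{theorem}\label{thm3}
For all $N\ge1$, $a\neq0$, $|\theta|\le\frac\pi2$ and $|\arg\lambda|\le\pi$,
\begin{equation}\label{main}
|R_N(a,\lambda)|\le\frac{10\,N!}{(\rho(\lambda)|a|)^N}.
\end{equation}
For any fixed $\lambda$ with $\Re\xi\ne0$, the number $\rho(\lambda)$ cannot be increased, whatever constant replaces $10$. If either of the two sectors is enlarged, then $R_1$ is unbounded as $a\to\infty$ for some $\lambda$.

If $\lambda>0$ and $|\theta|<\frac\pi2$, then also
\begin{equation}\label{real}
|R_N(a,\lambda)|\le(1+\sqrt2)\,\frac{1+\sec\theta}2\,\frac{\zeta(N+\frac12)\Gamma(N+\frac12)}{\pi(2\pi|a|)^N},
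\end{equation}
and the constant $1+\sqrt2$ cannot be replaced by any number less than $1$.
\end{theorem}

We have not optimised the constant $10$. Taking $N=\lceil\rho|a|\rceil$ in \eqref{main} gives $R_N=\mathcal O(|a|^{1/2}e^{-\rho|a|})$ for large $a$, with an absolute implied constant. The theorem also shows that the range $|\theta|\le\pi-\delta$, $|\arg\lambda|\le2\pi-\delta$ quoted for Temme's expansion in \cite[\S8.12]{NIST} and \cite{NOD} is too large, if validity means that $R_N=\mathcal O(|a|^{-N})$.

On the range $\lambda\ge1$ considered in \cite{N1}, the error is controlled by the terms of the series themselves, uniformly down to the transition point.

\begin{theorem}\label{thm4}
Let $\lambda\ge1$. Then $(-1)^{\lfloor n/2\rfloor+1}c_n(\eta)>0$ for every $n\ge0$. For $N\ge2$,
\begin{equation}\label{two}
|R_N(a,\lambda)|\le\left(\frac{|c_N(\eta)|}{|a|^N}+\frac{|c_{N+1}(\eta)|}{|a|^{N+1}}\right)
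\begin{cases}1&\text{if }\ |\theta|\le\frac\pi4,\\ \csc^2(2\theta)&\text{if }\ \frac\pi4<|\theta|<\frac\pi2.\end{cases}
\end{equation}
If in addition $a>0$, there are numbers $\Theta_N,\Theta_{N+1}\in(0,1)$, depending on $a$ and $\lambda$, such that
\begin{equation}\label{env}
R_N(a,\lambda)=\Theta_N\frac{c_N(\eta)}{a^N}+\Theta_{N+1}\frac{c_{N+1}(\eta)}{a^{N+1}}.
\end{equation}
The range $\lambda\ge1$ in the sign rule is best possible: for any $0<\lambda_0<1$, the number of sign changes of $c_n(\eta)$ on $\lambda_0<\lambda<1$ tends to infinity with $n$.
\end{theorem}

Thus, for all $z\ge a>0$, omitting $R_N$ from \eqref{temme} gives a strict lower bound for $Q(a,z)$ when $N=2,6,10,\ldots$, and a strict upper bound when $N=4,8,12,\ldots$.

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s2}, and the error bounds in Section \ref{s3}. Section \ref{s4} gives a late-coefficient expansion with an explicit error bound, from which the last assertions of Theorems \ref{thm3} and \ref{thm4} follow.

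\section{Proofs of the resurgence formulas}\label{s2}

Write $G(a,\lambda)=z^{-a}e^z\Gamma(a,z)$ and $g(a,\lambda)=z^{-a}e^z\gamma(a,z)$. The relations $\Gamma(a,z)+\gamma(a,z)=\Gamma(a)$ and $\gamma(a,z)=e^{2\pi ia}\gamma(a,ze^{-2\pi i})$ give
\begin{equation}\label{V}
V(a,\lambda)=\frac{aG(a,\lambda)}{\Gamma^\ast(a)}=\sqrt{2\pi a}\,e^{a\xi}-\frac{ag(a,\lambda)}{\Gamma^\ast(a)}
=\sqrt{2\pi a}\,e^{a\xi}(1-e^{2\pi ia})+\frac{aG(a,\lambda e^{-2\pi i})}{\Gamma^\ast(a)}.
\end{equation}
The reflection formula reads
\begin{equation}\label{refl}
\frac1{\Gamma^\ast(s)}=(1-e^{2\pi is})\Gamma^\ast(se^{-\pi i}),\quad\text{so that}\quad|\Gamma^\ast(\pm it)|^2=\frac1{1-e^{-2\pi t}}\quad(t>0).
\end{equation}
Together with Stirling's formula, it shows that $1/\Gamma^\ast(s)$ is bounded for $0\le\arg s\le\pi$.

We need two geometric facts. First, for $\lambda=x+iy$ the sign of $\Re\xi$ is that of $e^{2x-2}-x^2-y^2$. The function $e^{2x-2}-x^2$ is negative for $x<x_0=-0.278\ldots$, vanishes at $x_0$ and $1$, and is positive elsewhere. Hence each $\mathscr D_j$ is connected, $\mathscr D_2$ avoids the positive axis, and the curve $\Re\xi=0$ lies in both $\overline{\mathscr D_2}$ and $\overline{\mathscr D_1}\cup\overline{\mathscr D_3}$.

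Second, with $w=\log\lambda$, the only zero of $\xi=e^w-w-1$ in $|\Im w|<2\pi$ is $w=0$. Indeed, $\xi/w^2=\int_0^1(1-u)e^{uw}du$ is positive for real $w$ and non-real for $0<|\Im w|\le\pi$, while $|\Im\xi|\ge\pi$ for $\pi\le|\Im w|<2\pi$.

\begin{lemma}\label{lem1}
{\rm(a)} $|\Gamma^\ast(s)|^2\le1+1/(4|s|)$ for $\Re s\ge0$, $s\ne0$.

{\rm(b)} For $t>0$, the function $-t(\log\Gamma^\ast)'(t)$ is positive and decreasing, and $\Gamma^\ast(t)>1$.

{\rm(c)} The function $-\Im\log\Gamma^\ast(it)$ decreases strictly from $\frac\pi4$ to $0$ on $0<t<+\infty$.
\end{lemma}

\begin{proof}
The function $\Gamma^\ast(s)^2/(1+1/(4s))$ tends to $2/\pi$ at $0$ and to $1$ at infinity in $\Re s\ge0$. Its modulus on the imaginary axis is at most $1$ by \eqref{refl}, because
\[
\frac1{(1-e^{-2\pi t})^2}-1\le\frac1{2\sinh^2(\pi t)}\le\frac1{16t^2}.
\]
The maximum principle gives (a).

Let $\kappa(v)=1/v-1/(e^v-1)$. Then $4\kappa''(2x)=x^{-3}-\cosh x/\sinh^3x$. This is positive for $x>0$ (Lazarevi\'c's inequality), since the derivative of $\sinh x\cosh^{-1/3}x$ is $\frac23\cosh^{2/3}x+\frac13\cosh^{-4/3}x>1$. As $\kappa'(+\infty)=0$, we also have $\kappa'<0$. Binet's formula and integration by parts give
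\[
(\log\Gamma^\ast)'(s)=\int_0^{+\infty}\big(\kappa(v)-\tfrac12\big)e^{-sv}dv=\frac1s\int_0^{+\infty}\kappa'(v)e^{-sv}dv=-\frac1{s^2}\int_0^{+\infty}\kappa''(v)(1-e^{-sv})\,dv.
\]
The second integral, with $\Gamma^\ast(+\infty)=1$, proves (b). The third extends continuously to $s=it$ and gives
\[
\frac d{dt}\Im\log\Gamma^\ast(it)=\frac1{t^2}\int_0^{+\infty}\kappa''(v)(1-\cos tv)\,dv>0.
\]
The limits in (c) follow from $\Gamma^\ast(s)\sim(2\pi s)^{-1/2}$ at $0$ and from Stirling's formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
For $\lambda>1$, $|\theta|<\pi$ and $N\ge0$, formula \eqref{r1} is \cite[Theorem 1.1]{N1}. Both sides are analytic in $\lambda\in\mathscr D_1$, which proves (i).

For (ii), fix $a$ with $\frac\pi2<\theta<\pi$ and let $-2\pi<\arg\lambda<0$. For $0\le\varphi\le\pi$, let $I_\varphi$ be the last term of \eqref{r1} with the integral taken along $\arg t=\varphi$. It is analytic in $\lambda$ where $\Re(e^{i\varphi}\xi)>0$. The pole $t=-a$ lies in the lower half-plane, so $I_\varphi=I_{\varphi+\pi/2}$ wherever both angles satisfy this condition.

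On the half-plane $\Im\lambda<-\pi$ we have $\Im\xi<0$, so $I_{\pi/2}$ is analytic there. This half-plane meets both $\mathscr D_1$ and $\mathscr D_2$. Therefore $G-\Sigma_N=I_{\pi/2}$ on it, and then $G-\Sigma_N=I_\pi$ on $\mathscr D_2$. Putting $t=ue^{\pi i}$ and using \eqref{refl}, we obtain
\begin{equation}\label{r2b}
G(a,\lambda)=\Sigma_N(a,\lambda)+\frac i{\sqrt{2\pi}\,a^N}\int_0^{+\infty}\frac{u^{N-\frac12}e^{u\xi}(1-e^{-2\pi iu})\Gamma^\ast(u)}{a-u}\,du
\end{equation}
for $\lambda\in\mathscr D_2$ and $N\ge0$. By continuation in $a$, this holds for $0<\theta<2\pi$.

When $N\ge1$ and $\Re a<0$, Lemma \ref{lem1}(a) allows us to split the integral in two and to rotate the paths to $\arg u=\varphi_k$. This gives \eqref{r2} on $\mathscr D_2$. The numbers $\omega_0$ and $\omega_{-1}$ are the values of $\xi$ at $w$ and $w+2\pi i$, so they do not vanish. After the substitution $u=-\tau/\omega_k$, dominated convergence extends \eqref{r2} to the boundary points $\lambda\ne1$. Continuation in $a$ gives the stated sector.

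For (iii), first let $0<\lambda<1$ and $a>0$. If $y=xe^{-x}$ with $0<x<1$, Lagrange inversion gives the classical series $1/(1-x)=\sum_{k\ge0}k^ky^k/k!$. Since $dx/x=dy/((1-x)y)$,
\[
\gamma(a,\lambda a)=a^a\int_0^\lambda(xe^{-x})^a\frac{dx}x=a^a\sum_{k=0}^\infty\frac{k^k}{k!}\frac{(\lambda e^{-\lambda})^{a+k}}{a+k}.
\]
Thus $g(a,\lambda)=\sum_kp(k)/(a+k)$. The moments $m_n=\sum_kk^np(k)$ satisfy $m_0=1/(1-\lambda)$ and $m_{n+1}=\frac\lambda{1-\lambda}\,dm_n/d\lambda$. The recurrence in \eqref{outer} therefore gives $m_n=b_n(\lambda)/(1-\lambda)^{2n+1}$, an identity which goes back to Carlitz \cite{Carlitz}. Expanding $1/(a+k)$ to $N$ terms yields \eqref{r3}. Analytic continuation in $\lambda$ and $a$ completes the proof. \qed

\subsection{A decomposition of $J$}
Theorem \ref{thm1} lets us split $J$ into explicit exponentials and a part that is controlled uniformly in $\lambda$. For $|\arg\lambda|\le\pi$, define
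\[
\mathcal K(\lambda)=\begin{cases}\{1,2,3,\ldots\}&\text{if }\Re\xi\ge0\text{ and }\Re\lambda<1,\\ \{1\}&\text{if }\Re\xi<0\text{ and }\arg\lambda>0,\\ \emptyset&\text{otherwise.}\end{cases}
\]
In the first case $|\lambda|\le e^{\Re\lambda-1}<1$, so $|\Im\lambda|\le|\arg\lambda|$. Since $\Im\xi=\Im\lambda-\arg\lambda$, it follows that for $k\in\mathcal K(\lambda)$
\begin{equation}\label{im}
\Im\omega_k\ge(2k-1)\pi\ \text{ if }\arg\lambda\ge0,\qquad \Im\omega_k\ge2k\pi\ \text{ if }\arg\lambda\le0.
\end{equation}

\begin{lemma}\label{lem2}
Let $|\arg\lambda|\le\pi$. On the positive imaginary axis,
\begin{equation}\label{dec}
J(s,\lambda)=\sqrt{2\pi s}\sum_{k\in\mathcal K(\lambda)}e^{s\omega_k}+e^{2\pi is}h(s,\lambda),
\end{equation}
where $h$ is analytic in $s$ for $\frac\pi2\le\arg s\le\frac{3\pi}4$ and satisfies there
\begin{equation}\label{hb}
|h(s,\lambda)|\le5|s|^{\frac12}\left(1+\frac1{4|s|}\right).
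\end{equation}
If $\Re\xi\ne0$, then $h(it,\lambda)\to1/(\lambda-1)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
In the three cases defining $\mathcal K(\lambda)$, let $H(s)$ be $-g(s,\lambda)$, $G(s,\lambda e^{-2\pi i})$ and $G(s,\lambda)$, respectively. Put $h=sH(s)\Gamma^\ast(se^{-\pi i})$. On the positive imaginary axis, $J=Ve^{2\pi is}/(1-e^{2\pi is})$. So \eqref{dec} follows from \eqref{V} and \eqref{refl}. The limit of $h$ follows from \eqref{r1}, \eqref{r3} and \eqref{r2b} with $N=1$.

For $s=re^{i\alpha}$ with $|\alpha|<\pi$, and $u>0$, we have
\begin{equation}\label{ker}
|s+u|\ge(r+u)\cos\frac\alpha2,\qquad\sum_{k=1}^\infty\frac r{\sqrt{2\pi k}\,(r+k)}\le\int_0^{+\infty}\frac{r\,du}{\sqrt{2\pi u}\,(r+u)}=\sqrt{\frac{\pi r}2}.
\end{equation}
Let $\frac\pi2\le\alpha\le\frac{3\pi}4$. If $\Re\xi\ge0$, then $|p(u)|\le(2\pi u)^{-1/2}$ by Lemma \ref{lem1}(b). By dominated convergence, \eqref{r1} and \eqref{r3} with $N=0$ therefore remain true on the boundaries of $\mathscr D_1$ and $\mathscr D_3$, including $\lambda=1$. They give
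\begin{equation}\label{Hb}
|sH(s)|\le1+\sec\frac\alpha2\,\sqrt{\frac{\pi r}2}\le1+4\sqrt r\le5\sqrt{r+\tfrac14}.
\end{equation}
If $\Re\xi<0$, then $H$ is given by \eqref{r2b} with $N=0$. By Lemma \ref{lem1}(a),
\[
|1-e^{-2\pi iu}|\,\Gamma^\ast(u)\le2\min(1,\pi u)\sqrt{1+1/(4u)}\le\sqrt{4+\pi}.
\]
Also $|s-u|\ge(r+u)/\sqrt2$. Hence \eqref{ker} gives $|sH(s)|\le\sqrt{\pi(4+\pi)r}\le5\sqrt r$. In both cases, Lemma \ref{lem1}(a) now yields \eqref{hb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We use the Cauchy--Heine method. Suppose first that $\lambda>1$. For $|\arg s|<\pi$, formula \eqref{r1} and the standard integral \cite[7.7.1]{NIST} give
\[
G(s,\lambda)=\int_0^{+\infty}\frac{p(t)}{s+t}\,dt,\qquad E(s,\eta)=s\int_0^{+\infty}\frac{p(t)\Gamma^\ast(t)}{s+t}\,dt.
\]
For $s\neq0$, define $F_+(s)=V(s,\lambda)-E(s,\eta)$ on $\Re s\ge0$, and
\[
F_-(s)=sG(s,\lambda)\Gamma^\ast(-s)-E(s,\eta)=s\int_0^{+\infty}p(t)\frac{\Gamma^\ast(-s)-\Gamma^\ast(t)}{s+t}\,dt
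\]
on $\Re s\le0$, where $|\arg(-s)|\le\frac\pi2$. The singularity at $s=-t$ in the last integral is removable. So $F_-$ is analytic in the whole left half-plane, including the negative axis.

As $s\to\infty$, we have $sG\to1/(\lambda-1)$ and $E\to1/\eta$ uniformly in $|\arg s|<\pi$, by \eqref{outer} and the asymptotics of $\erfc$. Hence $F_\pm\to c_0(\eta)$ uniformly in their half-planes. As $s\to0$, we have $E=\mathcal O(|s|^{1/2})$, and
\[
sG(s,\lambda)=(\lambda s)^{-s}e^{\lambda s}\Gamma(s+1)-\sum_{n=0}^\infty\frac{(\lambda s)^n}{(s+1)\cdots(s+n)}
\]
is bounded. Thus $F_\pm=\mathcal O(|s|^{-1/2})$. On the imaginary axis, $F_+-F_-=-J$ by \eqref{refl}.

Integrate $(F_\pm(s)-c_0)/(s-a)$ around large half-discs in the two half-planes and add the results. For $\Re a>0$ this gives
\begin{equation}\label{CH}
V(a,\lambda)-E(a,\eta)-c_0(\eta)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{J(s,\lambda)}{a-s}\,ds.
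\end{equation}
By Lemma \ref{lem2}, \eqref{im} and the symmetry $J(\overline s,\overline\lambda)=\overline{J(s,\lambda)}$,
\begin{equation}\label{Jb}
|J(\pm it,\lambda)|\le C\big(t^{\frac12}+t^{-\frac12}\big)e^{-\pi t}\qquad(t>0,\ |\arg\lambda|\le\pi)
\end{equation}
with an absolute constant $C$. Expanding $1/(a-s)$ in \eqref{CH} to $N$ terms, and using the uniqueness of asymptotic expansions, we get \eqref{res} for $\lambda>1$. By \eqref{Jb}, the integrals in \eqref{res} are analytic in $\log\lambda$ for $|\arg\lambda|<\pi$ and continuous up to the boundary. So \eqref{res} holds for $|\arg\lambda|\le\pi$.

For \eqref{res2}, apply the same argument to $\Gamma^\ast(s)F_+(s)=sG-\Gamma^\ast(s)E$ and $F_-(s)/\Gamma^\ast(-s)=sG-E/\Gamma^\ast(-s)$. These functions are bounded near $0$ and tend to $c_0$ at infinity. Their difference on the imaginary axis is $-e^{-2\pi|s|}\Gamma^\ast(s)E(s,\eta)$. This proves \eqref{res2} for $\lambda>1$. Since $|e^{u^2}\erfc u|\le1+2|e^{u^2}|$ for all complex $u$, the resulting integrals are analytic in a neighbourhood of the positive $\lambda$-axis on which $|\Im\xi|<\pi$. Hence \eqref{res2} holds for all $\lambda>0$. \qed

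\section{Error bounds for the asymptotic expansions}\label{s3}

We shall use repeatedly that, for $r>0$,
\begin{equation}\label{elem}
|1+re^{i\vartheta}|\ge1\ \text{ if }\cos\vartheta\ge0,\qquad|1+re^{i\vartheta}|\ge|\sin\vartheta|\ \text{ for all real }\vartheta.
\end{equation}

\subsection{Mahler's expansion}\label{ssM}
If $0<\lambda<1$, all the weights $p(k)$ in \eqref{r3} are positive. Hence
\[
\left|z^{-a}e^z\gamma(a,z)+\Sigma_N(a,\lambda)\right|\le\left|\frac{a^Nb_N(\lambda)}{(z-a)^{2N+1}}\right|
\begin{cases}1&\text{if }\ |\theta|\le\frac\pi2,\\|\csc\theta|&\text{if }\ \frac\pi2<|\theta|<\pi.\end{cases}
\]
For $a>0$, the remainder in \eqref{r3} has the sign of the first omitted term. The sector $|\theta|<\pi$ is maximal, because of the poles at the negative integers.

\subsection{The uniform expansion: complex $\lambda$}
We prove \eqref{main}. By symmetry and continuity, we may assume that $0\le\arg\lambda\le\pi$ and $\Re a>0$. Let $R_N^+(a,\lambda)$ be the contribution of the positive imaginary axis to $R_N$ in \eqref{res}. Then
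\[
R_N(a,\lambda)=R_N^+(a,\lambda)+\overline{R_N^+(\overline a,\overline\lambda)}.
\]
We insert \eqref{dec} into both terms. Put $q=N+\frac12$. The sequence $\Gamma(q)\sqrt{q+1}/N!$ decreases, because $(N+\frac12)^2(N+\frac52)<(N+1)^2(N+\frac32)$. Its value at $N=1$ is $\sqrt{5\pi/8}$, so
\begin{equation}\label{gam}
\Gamma(q)\sqrt{q+1}\le\sqrt2\,N!.
\end{equation}

\emph{The terms containing $h$.} As in \cite[\S3.1]{N1}, we rotate the path. Take $\arg s=\frac\pi2+\varphi$ with $\varphi=\arctan q^{-1/2}<\frac\pi4$. On this ray $|1-s/a|\ge\sin\varphi$. By \eqref{hb}, the two terms together contribute at most
\[
\frac{10}{2\pi|a|^N\sin\varphi}\int_0^{+\infty}r^{q-1}\Big(1+\frac1{4r}\Big)e^{-2\pi r\cos\varphi}dr
\le\frac{10}{(2\pi)^{3/2}}\Big(1+\frac\pi{2N-1}\Big)\frac{\Gamma(q)}{(2\pi|a|)^N\sin\varphi\cos^q\varphi}.
\]
Now $1/(\sin\varphi\cos^q\varphi)=\sqrt{q+1}\,(1+1/q)^{q/2}\le\sqrt{e(q+1)}$. By \eqref{gam}, the contribution is at most
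\begin{equation}\label{p1}
\frac{10(1+\pi)\sqrt{2e}}{(2\pi)^{3/2}}\frac{N!}{(2\pi|a|)^N}<\frac{6.2\,N!}{(\rho|a|)^N}.
\end{equation}

\emph{The exponentials.} These cannot all be rotated through a fixed angle, so we treat them differently. Let $\Im\omega>0$. From $1/(1-it/a)=a\int_0^{+\infty}e^{-(a-it)v}dv$ and an integration by parts,
\begin{align*}
\left|\int_0^{+\infty}\frac{t^{q-1}e^{it\omega}}{1-it/a}\,dt\right|&=\Gamma(q)\left|a\int_0^{+\infty}\frac{e^{-av}}{(\omega+v)^q}\,dv\right|\\
&\le\Gamma(q)\left(\frac1{|\omega|^q}+q\int_0^{+\infty}\frac{dv}{|\omega+v|^{q+1}}\right).
\end{align*}
Let $d=\min_{v\ge0}|\omega+v|$, attained at $v_0$. Then $|\omega+v|^2\ge d^2+(v-v_0)^2$, and $v_0=0$ if $\Re\omega\ge0$. Moreover,
\[
q\int_0^{+\infty}\frac{dv}{(1+v^2)^{(q+1)/2}}=\frac{\sqrt\pi\,\Gamma(\frac q2+1)}{\Gamma(\frac q2+\frac12)}\le\sqrt{\frac{\pi(q+1)}2}.
\]
By \eqref{gam}, a term $\sqrt{2\pi s}\,e^{s\omega}$ therefore contributes at most
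\begin{equation}\label{p2}
\frac{1+\epsilon\sqrt\pi}{\sqrt{2\pi}}\frac{N!}{|a|^Nd^{\,q}},
\end{equation}
where $\epsilon=1$ if $\Re\omega\ge0$ and $\epsilon=2$ otherwise.

If $\Re\xi<0$, then $\mathcal K(\lambda)=\{1\}$ and $\mathcal K(\overline\lambda)=\emptyset$. Here $d\ge\rho\ge\pi$, and \eqref{p2} is less than $1.1\,N!/(\rho|a|)^N$.

If $\Re\xi\ge0$ and $\Re\lambda<1$, then $\epsilon=1$. By \eqref{im} and the definition of $\rho$, the distances arising from $\lambda$ and $\overline\lambda$ can be listed as $d_1,d_2,\ldots$ with $d_m\ge\max(\rho,m\pi)$. Thus
\[
\sum_md_m^{-q}\le\rho^{1-N}\pi^{-\frac32}\zeta(\tfrac32)\le2\pi^{-\frac12}\zeta(\tfrac32)\rho^{-N}.
\]
Since $\sqrt2(1+\sqrt\pi)\zeta(\frac32)/\pi<3.3$, the exponentials contribute less than $3.3\,N!/(\rho|a|)^N$.

In the remaining case there are no exponentials. Adding \eqref{p1} proves \eqref{main}.

\subsection{Optimality of the rate and of the sectors}
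Fix $\lambda$ with $0\le\arg\lambda\le\pi$ and $\Re\xi\neq0$. Suppose that $|R_N|\le CN!/(\rho'|a|)^N$ for all $N\ge1$ and $\Re a>0$, with some $\rho'>\rho$. By Nevanlinna's theorem \cite{Sokal}, such estimates imply that $\sum c_n\tau^n/n!$ continues analytically to the set of points at distance less than $\rho'$ from $[0,+\infty)$. Its derivative $B(\tau)$ is then bounded near each boundary point of the convex domain
\[
\Delta=\{\tau:\operatorname{dist}(\tau,[0,+\infty))<\rho\}.
\]

For small $\tau$, \eqref{res} and \eqref{dec} give $B(\tau)=B^+(\tau,\lambda)+\overline{B^+(\overline\tau,\overline\lambda)}$, where
\[
B^+(\tau,\lambda)=2^{-\frac32}\sum_{k\in\mathcal K(\lambda)}(\tau+\omega_k)^{-\frac32}-\frac1{2\pi}\int_0^{+\infty}e^{it\tau-2\pi t}h(it,\lambda)\,dt.
\]
The two integrals in $B$ are analytic for $|\Im\tau|<2\pi$. The algebraic terms are singular at distinct points of the form $-\omega_k$, $k\ne0$, none of which is in $\Delta$. So the formula persists throughout $\Delta$.

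If $\rho<2\pi$, then $\Re\lambda<1$ and $\arg\lambda>0$, so $1\in\mathcal K(\lambda)$. The point $-\omega_1$ lies on $\partial\Delta$ and in the strip $|\Im\tau|<2\pi$. Exactly one term of $B$ is unbounded there, which is a contradiction.

If $\rho=2\pi$, let $\tau=-i\sigma$ with $\sigma\uparrow2\pi$. By the last assertion of Lemma \ref{lem2}, the integral in $B^+(\tau,\lambda)$ is asymptotic to $1/((\lambda-1)(2\pi-\sigma))$. The rest of $B$ stays bounded, since $\Re\omega_k\ne0$. This is again a contradiction.

For the sectors, fix $\theta\in[\frac\pi2,\pi)$ and $\phi=\arg\lambda\in[\pi,\frac{3\pi}2)$ with $\theta+\phi>\frac{3\pi}2$. From \eqref{V} and $\erfc u+\erfc(-u)=2$,
\[
c_0(\eta)+R_1(a,\lambda)=-\sqrt{2\pi a}\,e^{a\omega_1}+E(a,-\eta)+\frac{aG(a,\lambda e^{-2\pi i})}{\Gamma^\ast(a)}.
\]
As $|\lambda|\to\infty$, we have $\eta\sim\sqrt{2\lambda}$ and $\omega_1\sim\lambda$. We may therefore fix $|\lambda|$ so large that $\lambda\in\mathscr D_2$, $|\arg(-\eta\sqrt a)|<\frac\pi4$ and $\Re(e^{i\theta}\omega_1)>0$. Now let $|a|\to\infty$. The last two terms are bounded, by the asymptotics of $\erfc$ and by \eqref{r2b} with $N=1$. The first grows exponentially. The opposite edges of the sectors are handled by conjugation.

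\subsection{The uniform expansion: $\lambda>0$}
We prove \eqref{real}. By \eqref{V}, \eqref{refl} and the first inequality in \eqref{Hb} with $\alpha=\frac\pi2$,
\[
|V(\pm it,\lambda)|\le\sqrt{2\pi t}+\sqrt{1-e^{-2\pi t}}\,\big(1+\sqrt{\pi t}\big)\le(1+\sqrt2)\sqrt{2\pi t}.
\]
The last step uses $1-e^{-2\pi t}\le2\pi t/(1+\pi t)$. By \eqref{elem}, $|1-s/a|$ is at least $1$ on one half of the imaginary axis and at least $\cos\theta$ on the other. Now \eqref{real} follows from \eqref{res} and
\begin{equation}\label{zeta}
\int_0^{+\infty}\frac{t^{q-1}}{e^{2\pi t}-1}\,dt=\frac{\Gamma(q)\zeta(q)}{(2\pi)^q}\qquad(q>1).
\end{equation}

\subsection{The uniform expansion: $\lambda\ge1$}
Following \cite{NG,N1}, we separate the density into real and imaginary parts. In those papers each part has a fixed sign. Here we can assert this only for the imaginary part. We show instead that the real part changes sign at most once and has a positive integral.

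\begin{lemma}\label{lem3}
For $\lambda\ge1$, the function $t\mapsto\arg V(it,\lambda)$ is strictly decreasing on $t>0$, with values in $(0,\frac{3\pi}4)$.
\end{lemma}

\begin{proof}
By \eqref{V} and Lemma \ref{lem1}(c), it suffices to show that $\beta(t)=\arg(itG(it,\lambda))$ lies in $(0,\frac\pi2)$ and is non-increasing. Formula \eqref{r1} with $N=0$, which also holds at $\lambda=1$, gives
\[
itG(it,\lambda)=t\int_0^{+\infty}\frac{1+ix}{1+x^2}\,p(tx)\,dx.
\]
So $0<\beta<\frac\pi2$, and $\tan\beta(t)$ is the mean of $x$ under the probability density proportional to $p(tx)/(1+x^2)$. By Lemma \ref{lem1}(b),
\[
\frac{up'(u)}{p(u)}=-\frac12-u\xi-u(\log\Gamma^\ast)'(u)
\]
is decreasing. Hence, for $t_2>t_1$, the ratio $p(t_2x)/p(t_1x)$ is a decreasing function of $x$. By Chebyshev's integral inequality, reweighting a density by a decreasing function does not increase its mean. Thus $\beta(t_2)\le\beta(t_1)$.
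\end{proof}

\begin{lemma}\label{lem4}
For $\lambda\ge1$, both $c_0(\eta)$ and $c_1(\eta)$ are negative.
\end{lemma}

\begin{proof}
The values at $\lambda=1$ are given after \eqref{c01}. Let $\mu=\lambda-1=6x>0$. Since $0<\eta<\mu$, we have $c_0<0$. Put
\[
P_1=1+6x+3x^2,\qquad P_2=(1+6x)(1+4x+x^2).
\]
Then $c_1=\eta^{-3}-P_1\mu^{-3}$, so we must show that $\xi-\frac12\mu^2P_1^{-2/3}>0$. This difference vanishes at $\mu=0$, and its derivative with respect to $\mu$ is $\frac\mu{1+\mu}\big(1-P_2P_1^{-5/3}\big)$. The derivative is positive, because $P_1^5/P_2^3=1$ at $x=0$ and
\[
5P_2\frac{dP_1}{dx}-3P_1\frac{dP_2}{dx}=6x^2+156x^3+18x^4>0.\qedhere
\]
\end{proof}

We now prove the sign rule, \eqref{two} and \eqref{env}. Let $v_n(t)=\frac1\pi\Im J(it,\lambda)$ for even $n$, and $v_n(t)=\frac1\pi\Re J(it,\lambda)$ for odd $n$. Put $\varepsilon_n=(-1)^{\lfloor n/2\rfloor+1}$ and $D=1+t^2/a^2$. In \eqref{res}, write $1/(1-s/a)=(1+s/a)/(1-s^2/a^2)$ and combine the points $s=\pm it$. This gives
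\begin{equation}\label{split}
c_n(\eta)=\varepsilon_n\int_0^{+\infty}t^{n-1}v_n(t)\,dt,\qquad R_N(a,\lambda)=\sum_{n=N}^{N+1}\frac{\varepsilon_n}{a^n}\int_0^{+\infty}\frac{t^{n-1}v_n(t)}D\,dt.
\end{equation}
By Lemma \ref{lem3}, $v_n>0$ for even $n$.

For odd $n$, put $W(t)=\int_t^{+\infty}v_1(u)\,du$. By Lemma \ref{lem3}, there is a $t_0\in[0,+\infty]$ such that $v_1<0$ on $(0,t_0)$ and $v_1>0$ on $(t_0,+\infty)$. By Lemma \ref{lem4}, $W(0)=-c_1(\eta)>0$. Hence $t_0$ is finite, and $W(t)>0$ for every $t\ge0$. For odd $n\ge3$, integration by parts gives
\begin{align*}
\int_0^{+\infty}t^{n-1}v_n(t)\,dt&=(n-1)\int_0^{+\infty}t^{n-2}W(t)\,dt,\\
\int_0^{+\infty}\frac{t^{n-1}v_n(t)}D\,dt&=\int_0^{+\infty}t^{n-2}W(t)\left(\frac{n-3}D+\frac2{D^2}\right)dt.
\end{align*}
The boundary terms vanish by \eqref{Jb}. Together with Lemma \ref{lem4}, this proves that $\varepsilon_nc_n>0$ for all $n\ge0$.

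It also shows that, for $n\ge2$, the term of index $n$ in the second formula of \eqref{split} equals $\Theta_nc_n/a^n$. Here $\Theta_n$ is the average, with respect to a probability density on $t>0$, of
\[
\frac1D\quad(n\text{ even}),\qquad\frac{n-3}{n-1}\,\frac1D+\frac2{n-1}\,\frac1{D^2}\quad(n\text{ odd}).
\]
For $a>0$ we have $D>1$, which gives \eqref{env}. For complex $a$, \eqref{elem} gives \eqref{two}.

\section{Asymptotics for the late coefficients}\label{s4}

Since \eqref{main} holds on the imaginary axis, we may substitute \eqref{temme} into the first integral in \eqref{res}. Using \eqref{zeta}, we find for $|\arg\lambda|\le\pi$ and $1\le K\le n-2$ that
\begin{multline}\label{late}
c_n(\eta)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{s^{n-1}E(s,\eta)}{e^{2\pi|s|}-1}\,ds\\
-\frac1\pi\sum_{k=0}^{K-1}c_k(\eta)\sin\Big(\frac{(n-k)\pi}2\Big)\frac{\Gamma(n-k)\zeta(n-k)}{(2\pi)^{n-k}}+A_K(n,\lambda),
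\end{multline}
where
\begin{equation}\label{lateb}
|A_K(n,\lambda)|\le\frac{10}\pi\,\frac{K!\,\Gamma(n-K)\zeta(n-K)}{\rho(\lambda)^K(2\pi)^{n-K}}.
\end{equation}
The integral converges by \eqref{Jb} and \eqref{main}, since $E=V-c_0-R_1$. An expansion of this shape, with incomplete beta functions in the leading term, is due to Olde Daalhuis \cite{OD}; see also \cite{DPC,N3}. What we add is the explicit bound \eqref{lateb}.

It remains to prove the last assertions of Theorems \ref{thm3} and \ref{thm4}. Let $\Phi(x)=\frac12e^{ix^2}\erfc(xe^{\pi i/4})$. This function is bounded and continuous on the real line, and $\Phi(x)=e^{ix^2}+o(1)$ as $x\to-\infty$. For real $\eta$, the first term in \eqref{late} equals
\[
-\sqrt{\frac2\pi}\int_0^{+\infty}\frac{t^{n-\frac12}}{e^{2\pi t}-1}\,\Im\Big(e^{(2n+1)\pi i/4}\,\Phi\big(\eta\sqrt{t/2}\big)\Big)dt.
\]
Fix a real $x$ and take $\eta=x\sqrt{4\pi/n}$. After division by $\Gamma(n+\frac12)/(2\pi)^{n+1/2}$, the weight $t^{n-1/2}/(e^{2\pi t}-1)$ differs from a gamma probability density by $\zeta(n+\frac12)-1=o(1)$ in $L^1$. Under that density, $2\pi t/n\to1$ in probability. With $K=1$, the other terms of \eqref{late} are $\mathcal O(\Gamma(n)/(2\pi)^n)$. Therefore
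\begin{equation}\label{scal}
c_n\Big(x\sqrt{4\pi/n}\Big)=-\frac{\Gamma(n+\frac12)}{\pi(2\pi)^n}\left(\Im\big(e^{(2n+1)\pi i/4}\Phi(x)\big)+o(1)\right)\qquad(n\to+\infty).
\end{equation}

The function $\Im(e^{(2n+1)\pi i/4}\Phi(x))$ depends only on $n$ modulo $4$. As $x\to-\infty$, it equals $\sin(x^2+(2n+1)\frac\pi4)+o(1)$. So, for each residue class, there are arbitrarily long finite sequences of negative points $x$ at which its values alternate in sign and are arbitrarily close to $\pm1$. The corresponding values of $\lambda$ tend to $1$ from below as $n\to+\infty$. By \eqref{scal}, the number of sign changes of $c_n$ on $\lambda_0<\lambda<1$ tends to infinity. This completes the proof of Theorem \ref{thm4}.

The same points show that
\[
\liminf_{n\to+\infty}\ \frac{\pi(2\pi)^n}{\Gamma(n+\frac12)}\,\sup_{\lambda>0}|c_n(\eta)|\ge1.
\]
Since $a^NR_N(a,\lambda)\to c_N(\eta)$ as $a\to+\infty$, and $\zeta(N+\frac12)\to1$ as $N\to+\infty$, the constant $1+\sqrt2$ in \eqref{real} cannot be lowered below $1$. This completes the proof of Theorem \ref{thm3}.

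\begin{thebibliography}{99}

\bibitem{Boyd} W. G. C. Boyd, Gamma function asymptotics by an extension of the method of steepest descents, \emph{Proc. R. Soc. Lond. A} \textbf{447} (1994), 609--630.

\bibitem{Carlitz} L. Carlitz, The coefficients in an asymptotic expansion, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 248--252.

\bibitem{Dunster} T. M. Dunster, Asymptotics of the generalized exponential integral, and error bounds in the uniform asymptotic smoothing of its Stokes discontinuities, \emph{Proc. R. Soc. Lond. A} \textbf{452} (1996), 1351--1367.

\bibitem{DPC} T. M. Dunster, R. B. Paris and S. Cang, On the high-order coefficients in the uniform asymptotic expansion for the incomplete gamma function, \emph{Methods Appl. Anal.} \textbf{5} (1998), 223--247.

\bibitem{NG} G. Nemes, Error bounds and exponential improvements for the asymptotic expansions of the gamma function and its reciprocal, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{145} (2015), 571--596.

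\bibitem{N1} G. Nemes, The resurgence properties of the incomplete gamma function I, \emph{Anal. Appl.} \textbf{14} (2016), 631--677. Numbering follows arXiv:1408.0674.

\bibitem{N2} G. Nemes, The resurgence properties of the incomplete gamma function II, \emph{Stud. Appl. Math.} \textbf{135} (2015), 86--116. Numbering follows arXiv:1411.1645.

\bibitem{N3} G. Nemes, Resurgence in the transition region: the incomplete gamma function, \emph{SIGMA} \textbf{20} (2024), 026.

\bibitem{NOD} G. Nemes and A. B. Olde Daalhuis, Asymptotic expansions for the incomplete gamma function in the transition regions, \emph{Math. Comp.} \textbf{88} (2019), 1805--1827.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{OD} A. B. Olde Daalhuis, On the resurgence properties of the uniform asymptotic expansion of the incomplete gamma function, \emph{Methods Appl. Anal.} \textbf{5} (1998), 425--438.

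\bibitem{OS} C. O'Sullivan, Ramanujan's approximation to the exponential function and generalizations, arXiv:2205.08504.

\bibitem{Paris} R. B. Paris, Error bounds for the uniform asymptotic expansion of the incomplete gamma function, \emph{J. Comput. Appl. Math.} \textbf{147} (2002), 215--231.

\bibitem{Sokal} A. D. Sokal, An improvement of Watson's theorem on Borel summability, \emph{J. Math. Phys.} \textbf{21} (1980), 261--263.

\bibitem{Temme} N. M. Temme, The asymptotic expansion of the incomplete gamma functions, \emph{SIAM J. Math. Anal.} \textbf{10} (1979), 757--766.

\end{thebibliography}

\end{document}
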